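\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\DeclareMathOperator{\Iw}{Iw}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\ov}{\overline}
\newcommand{\til}{\widetilde}
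\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\Sat}{\mathcal{S}}
\newcommand{\Lo}{\otimes^{\mathbf{L}}}
\newcommand{\ru}{\rho^{\mathrm{u}}}

\title{A short proof of automorphy lifting with adequate image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the automorphy lifting theorems of Miagkov and Thorne for regular $p$-adic Galois representations over CM fields with adequate residual image. Local-global compatibility at the Taylor--Wiles primes is deduced from the known Iwahori case and one quadratic identity for the action of inertia.
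\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Miagkov and Thorne \cite{MT} showed that the automorphy lifting theorems of \cite{ACC}, for Galois representations over CM fields which need not be self-dual, remain true when the residual image is only assumed to be adequate rather than enormous. This paper gives a simpler proof of their result. The condition comes from \cite{Tho}.

\begin{defn}\label{def:adequate}
Let $k$ be a finite field of characteristic $p\nmid n$, and let $\Gamma\subset\GL_n(k)$ be an absolutely irreducible subgroup whose elements have all their eigenvalues in $k$. For an eigenvalue $\alpha$ of $g\in\Gamma$, let $e_{g,\alpha}\in k[g]$ be the projector onto the generalized eigenspace. The group $\Gamma$ is \textbf{adequate} if:
\begin{enumerate}
\item $H^0(\Gamma,\ad^0)$, $H^1(\Gamma,k)$ and $H^1(\Gamma,\ad^0)$ vanish.
\item No irreducible $k[\Gamma]$-submodule of $\ad^0$ is orthogonal to all the $e_{g,\alpha}$ under the trace pairing.
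\end{enumerate}
\end{defn}

The matrices orthogonal to all the $e_{g,\alpha}$ form a submodule of $\ad^0$. So (2) says that the $e_{g,\alpha}$ span $M_n(k)$.

In both of the following theorems, $F$ is an imaginary CM or totally real field with complex conjugation $c$, and $\rho:G_F\to\GL_n(\ov{\Q}_p)$ is a continuous representation ramified at finitely many places.

\begin{thm}\label{thm:main1}
Assume that $p>n^2$, that $p$ is unramified in $F$, and that:
\begin{enumerate}
\item $\ov\rho$ is absolutely irreducible and decomposed generic, $\ov\rho(G_{F(\zeta_p)})$ is adequate, and $\ov\rho(\sigma)$ is scalar for some $\sigma\in G_F-G_{F(\zeta_p)}$.
\item $\rho$ is crystalline at all places above $p$.
\item $\ov\rho\cong\ov{r_\iota(\pi)}$ for an isomorphism $\iota:\ov{\Q}_p\to\C$ and a regular algebraic cuspidal automorphic representation $\pi$ of $\GL_n(\A_F)$ which is unramified above $p$.
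\item The weight $\lambda$ of $\pi$ satisfies $\lambda_{\tau,1}+\lambda_{\tau c,1}-\lambda_{\tau,n}-\lambda_{\tau c,n}<p-2n$ for all $\tau:F\hookrightarrow\C$, and for all $\tau:F\hookrightarrow\ov{\Q}_p$ we have
\[HT_\tau(\rho)=\{\lambda_{\iota\tau,i}+n-i : 1\le i\le n\}.\]
\end{enumerate}
Then $\rho\cong r_\iota(\Pi)$ for a cuspidal automorphic representation $\Pi$ of $\GL_n(\A_F)$ of weight $\lambda$. It is unramified above $p$, and at every finite place where $\rho$ and $\pi$ are both unramified.
\end{thm}

\begin{thm}\label{thm:main2}
Assume that $p>n$, and that:
\begin{enumerate}
\item $\ov\rho$ satisfies condition (1) of Theorem \ref{thm:main1}.
\item There is a weight $\lambda\in(\Z^n_+)^{\Hom(F,\ov{\Q}_p)}$ such that, for each $v\mid p$, the representation $\rho|_{G_{F_v}}$ is potentially semistable and conjugate to an upper triangular one whose $i$-th diagonal character is given on an open subgroup of $I_{F_v}$ by
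\[s\mapsto\prod_{\tau\in\Hom(F_v,\ov{\Q}_p)}\tau(\Art_{F_v}^{-1}(s))^{-(\lambda_{\tau,n-i+1}+i-1)}.\]
\item $\ov\rho\cong\ov{r_\iota(\pi)}$ for an isomorphism $\iota:\ov{\Q}_p\to\C$ and an $\iota$-ordinary regular algebraic cuspidal automorphic representation $\pi$ of $\GL_n(\A_F)$.
\end{enumerate}
Then $\rho\cong r_\iota(\Pi)$ for an $\iota$-ordinary cuspidal automorphic representation $\Pi$ of $\GL_n(\A_F)$ of weight $\iota\lambda$. It is unramified at every finite place $v\nmid p$ where $\rho$ and $\pi$ are both unramified.
\end{thm}

These are Theorems 1.2 and 1.3 of \cite{MT}. Our proof does not use part (1) of Definition \ref{def:adequate}. When $p>n$, the semisimple elements of any absolutely irreducible subgroup of $\GL_n(k)$ span $M_n(k)$ \cite[Theorem 1.2]{GHT}, so part (2) is automatic. Both theorems therefore hold with `absolutely irreducible' in place of `adequate'.

We know of no earlier proof other than that of \cite{MT}. Whitmore \cite{Whi} develops the parahoric Taylor--Wiles method for general reductive groups. Hevesi \cite{Hev} proves local-global compatibility for torsion classes at arbitrary level away from $p$. His main theorem describes the group determinant of the local Galois representation, which does not detect the monodromy that has to be controlled here.

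Here is an outline of the argument. Adequacy supplies Taylor--Wiles primes $v$ at which $\ov\rho(\Frob_v)$ has a chosen eigenvalue $\alpha$ of some multiplicity $d$. Let $e$ be the projector that lifts the generalized $\alpha$-eigenspace, let $1+A$ be the image of a generator of tame inertia, and let $1+x$ be the corresponding diamond operator. One needs a piece of cohomology which returns to the original level when $x=0$, and on which $A=xe$ modulo an ideal of bounded nilpotence degree.

In \cite{MT} the first property is obtained from derived functors on a category of mod $p$ representations of $\GL_n(F_v)$. For the second, the Galois representations are constructed again with parahoric Hecke operators adjoined. This involves computing those operators on representations of $\GL_{2n}(F_v)$, encoding the result in identities with resultants, following them through the boundary cohomology of $U(n,n)$, and twisting to separate $v$ from $v^c$.

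We get the first property from Frobenius reciprocity for $S_n$. For the second, put $Y=A-xe$ and argue as follows, modulo nilpotent ideals.
\begin{itemize}
\item Compatibility at Iwahori level, known from \cite{ACC}, gives $\tr Y=0$ and $Y^n=0$.
\item At the level of a parahoric subgroup with two blocks, $dA^2=\tr(A)A$. This identity contains no Hecke operator at $v$. It therefore passes from cusp forms on $U(n,n)$ to torsion classes by means of unramified Hecke operators alone.
\item These facts give $Y^2=x(1-2e)Y$, hence $x^{n-1}Y=0$. Also $Y$ vanishes modulo $x$, since we are then back at a level prime to $v$. So the entries of $Y$ are nilpotent.
\end{itemize}
The same argument covers the crystalline and the ordinary case.

As in \cite{MT}, we take from \cite{ACC} the parts of the proof of the enormous case which are insensitive to the size of the image: soluble base change, local deformation rings, local-global compatibility at $p$ and at Iwahori level, and patching. We also use Scholze's results on the cohomology of $U(n,n)$ \cite{Sch}. These inputs are stated in \S\S\ref{sec:setup}, \ref{sec:boundary} and \ref{sec:proof}. No result of \cite{MT} is used.

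\subsection{Acknowledgments}
The local deformation condition, the parahoric subgroups and the way of choosing Taylor--Wiles primes are due to Thorne \cite{Tho}, and the plan of inserting them into \cite{ACC} is that of \cite{MT}. Lemma \ref{lem:modp} adapts an argument given by Khare and Thorne for distinct eigenvalues \cite[\S5]{KT}; see also \cite[\S5]{Whi}. The route from cusp forms to torsion classes in \S\ref{sec:boundary} is Scholze's, in the form used in \cite{NT,ACC}. Our contribution is the use of the quadratic identity and the deduction of Theorem \ref{thm:lgc} from it.

\subsection{Notation}
We follow the conventions of \cite{ACC} and the numbering of its published version; see Definition 4.3.1 there for `decomposed generic'. Frobenius elements are geometric, and $\rec^T$ is the arithmetically normalized local Langlands correspondence. The ring of integers of a sufficiently large finite extension of $\Q_p$ is denoted $\OO$, with uniformizer $\varpi$ and residue field $k$. Throughout, $p>n$. For an element $z$ of a profinite ring, $z^\infty$ denotes the idempotent $\lim_m z^{m!}$.

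Let $v\nmid p$ be a finite place, with residue field $k_v$ of order $q_v$, and let $\Delta_v$ be the largest quotient of $k_v^\times$ of $p$-power order. We write $\Iw_v\subset\GL_n(\OO_{F_v})$ for the standard Iwahori subgroup. For $1\le d\le m$, let $\p(m,d)\subset\GL_m(\OO_{F_v})$ be the group of matrices whose reduction is block upper triangular with blocks of sizes $m-d$ and $d$. The determinant of the last block defines a surjection $\p(m,d)\to\Delta_v$, whose kernel we call $\p_1(m,d)$.

\section{Representations of $\GL_n(F_v)$ in characteristic $p$}

Suppose that $q_v\equiv1\pmod p$. The Bernstein presentation \cite[I.3.14]{Vig} then identifies $\HH_k(\GL_n(F_v),\Iw_v)$ with the group algebra $k[\Z^n\rtimes S_n]$, sending $[\Iw_vw\Iw_v]$ to $w$ for $w\in S_n$. Let $X_1,\dots,X_n$ be the standard generators of $\Z^n$. Fix a split monic polynomial $(X-\alpha)^df(X)\in k[X]$ of degree $n$ with $f(\alpha)\ne0$, and put $W=S_{n-d}\times S_d$.

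\begin{lem}\label{lem:modp}
Let $M$ be a finite-dimensional $k[\Z^n\rtimes S_n]$-module. Assume that $\prod_i(X-\beta_i)=(X-\alpha)^df(X)$ for every system of eigenvalues $(\beta_i)$ of $(X_i)$ on $M$. Then the endomorphisms
\[\varepsilon=\prod_{i>n-d}f(X_i)^\infty,\qquad\theta=\frac1{|W|}\sum_{w\in W}w\]
of $M$ commute, and $\varepsilon\theta:M^{S_n}\to\varepsilon\theta M$ is an isomorphism.
\end{lem}

\begin{proof}
For $D\subset\{1,\dots,n\}$ of size $d$, let $M_D$ be the sum of the generalized eigenspaces with $\{i:\beta_i=\alpha\}=D$. Then $M=\bigoplus_DM_D$ and $wM_D=M_{wD}$. The operator $\varepsilon$ is the projection to the summand indexed by $\{n-d+1,\dots,n\}$, and this set has stabilizer $W$. So $\varepsilon$ commutes with $\theta$, and $M=\Ind_W^{S_n}\varepsilon M$. Frobenius reciprocity says that $\varepsilon$ maps $M^{S_n}$ isomorphically onto $(\varepsilon M)^W=\varepsilon\theta M$.
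\end{proof}

\section{Representations of $\GL_m(F_v)$ in characteristic $0$}

The representation in the next lemma need not be generic.

\begin{lem}\label{lem:quad}
Let $\pi$ be an irreducible smooth $\ov{\Q}_p$-representation of $\GL_m(F_v)$ with $\pi^{\p_1(m,d)}\neq0$, and let $r:G_{F_v}\to\GL_m(\ov{\Q}_p)$ satisfy $\WD(r)^{F\text{-ss}}\cong\rec^T(\pi)$. For every $\tau\in I_{F_v}$, the matrix $B=r(\tau)-1$ satisfies $dB^2=\tr(B)B$.
\end{lem}

\begin{proof}
The group $\p(m,d)$ acts on some nonzero vector through a character $\psi$ of $\Delta_v$. This vector is fixed by the pro-unipotent radical of the Iwahori subgroup, so the supercuspidal support of $\pi$ consists of tame characters. Thus $\rec(\pi)=\bigoplus_i\Sp_{m_i}(\chi_i)$ with $\chi_i$ tame, and $\pi$ is a subquotient of the parabolic induction of the corresponding twisted Steinberg representations. Let $\ov\chi_i$ be the character of $k_v^\times$ given by $\chi_i$, and let $\st_a(\ov\chi_i)$ be the Steinberg representation of $\GL_a(k_v)$ twisted by $\ov\chi_i\circ\det$.

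Take invariants under the principal congruence subgroup of level $v$. We find that the parabolic induction of $\bigotimes_i\st_{m_i}(\ov\chi_i)$ to $\GL_m(k_v)$ contains the character $1\otimes(\psi\circ\det)$ in its Jacquet module for $\GL_{m-d}\times\GL_d$. Jacquet modules of Steinberg representations are Steinberg. By the Mackey formula and Frobenius reciprocity, there are therefore decompositions $m_i=a_i+b_i$ with $\sum_ib_i=d$ such that $\st_{a_i}(\ov\chi_i)$ is trivial and $\st_{b_i}(\ov\chi_i)=\psi\circ\det$. Since $\dim\st_a>1$ for $a>1$, we have $a_i,b_i\le1$. Moreover $\ov\chi_i=1$ if $a_i=1$, and $\ov\chi_i=\psi$ if $b_i=1$.

If $\psi=1$, then all $\chi_i$ are unramified and all $m_i\le2$. So $B^2=0$, and both sides of the identity vanish. If $\psi\neq1$, then all $m_i=1$, and $B$ is $\psi(\Art_{F_v}^{-1}\tau)-1$ times an idempotent of rank $d$. The identity holds in this case too.
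\end{proof}

\section{Setup}\label{sec:setup}

\subsection{Base change}
For $n=1$ the theorems follow from class field theory, so let $n\ge2$. In \cite[\S6.5.12 and the end of \S6.6]{ACC}, the enormous cases of our two theorems are reduced to \cite[Corollary 6.5.5]{ACC} and \cite[Theorem 6.6.2]{ACC} respectively. The reduction replaces $F$ by a soluble CM extension which changes neither $\ov\rho(G_F)$ nor $\ov\rho(G_{F(\zeta_p)})$, and can be taken linearly disjoint from the field cut out by $\ov\rho$ and $\zeta_p$. It preserves condition (1) of Theorem \ref{thm:main1} and makes no use of enormousness. We may thus assume condition (1) together with all hypotheses of those two statements except enormousness, and we have to prove their conclusions.

In this situation $F$ is imaginary, with maximal totally real subfield $F^+$, and \cite[\S\S6.5.1, 6.6.1]{ACC} provide the following objects.
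\begin{itemize}
\item A finite set $S$ of finite places, containing those above $p$, outside which $\rho$ and $\pi$ are unramified. Every rational prime which lies below $S$ or ramifies in $F$ splits in some imaginary quadratic subfield of $F$.
\item A neat subgroup $K=\prod_vK_v\subset\GL_n(\widehat{\OO}_F)$, maximal outside $S$, with locally symmetric space $X_K$, and a non-Eisenstein maximal ideal $\m$ of the unramified Hecke algebra with $\ov\rho_\m\cong\ov\rho$.
\item A power series ring $\Lambda$ over $\OO$. It is $\OO$ itself in the crystalline case, and a component of the Iwasawa algebra of weights in the ordinary case.
\item Two tuples of characters, $\chi=1$ and $\chi=\chi'$, used for Ihara avoidance. Each gives local deformation conditions at $S$ over $\Lambda$, and a perfect complex $C$ of $\Lambda$-modules. Modulo $\varpi$, neither depends on $\chi$.
\end{itemize}
In the crystalline case $C$ is a shift of the $\OO$-dual of $R\Gamma(X_K,\V_\lambda(\chi^{-1}))_\m$. In the ordinary case it is the Hida complex $B(\mu,\chi)_\m$, where $\mu$ is the weight of $\pi$. We fix $\chi$ until \S\ref{sec:proof}. By the existence of residual Galois representations and the Chebotarev density theorem, localization at $\m$ is unchanged if we omit the Hecke operators at finitely many more places.

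\subsection{Auxiliary level}
\begin{defn}
A \emph{Taylor--Wiles datum} is a finite set $Q$ of degree one places with $q_v\equiv1\pmod p$, together with an eigenvalue $\alpha_v$ of $\ov\rho(\Frob_v)$ for each $v\in Q$. We require the residue characteristics to be distinct, unramified in $F$, and prime to $S$.
\end{defn}

These residue characteristics split in every imaginary quadratic subfield of $F$, and $v^c\notin S\cup Q$ for $v\in Q$. We call an integer \emph{bounded} if it has a bound depending only on $n$, $[F:\Q]$ and $|Q|$.

The construction of $C$ applies equally with $\prod_{v\in Q}K_v$ replaced by an open subgroup $U=\prod_{v\in Q}U_v$. Call the result $C(U)$. It has the following two formal properties; see \cite[\S\S2.1.2, 6.6.1]{ACC}.
\begin{enumerate}
\item[(C1)] Hecke operators away from $S$, including those at $Q$, act on $C(U)$ by transposition. Suppose that $U$ is normal in $U'$ and $\Delta=U'/U$ is an abelian $p$-group. Then $C(U)$ is perfect over $\Lambda[\Delta]$, the operators commuting with $\Delta$ act in $\DD(\Lambda[\Delta])$, and $C(U)\Lo_{\OO[U''/U]}\OO=C(U'')$ for $U\subset U''\subset U'$.
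\item[(C2)] For each $m\ge1$ there are an open subgroup $K'_S\subset K_S$ and a smooth $\OO[K'_S]$-module $\V$ of finite cardinality with the following property. Putting $K'=K'_SUK^{S\cup Q}$, the group $H^*(C(U)\Lo_\Lambda\Lambda/\m_\Lambda^m)$ is Hecke-equivariantly Pontryagin dual to a direct summand of $H^*(X_{K'},\V)_\m$, namely the whole group or its ordinary part.
\end{enumerate}
In particular, $C(U)$ has cohomology in a bounded number of degrees. Hence an ideal of operators which kills the cohomology has a bounded power which is zero in the derived category; cf.\ \cite[Lemma 2.5]{KT}.

For $v\in Q$ let $d_v$ be the multiplicity of $\alpha_v$, and let $f_v\in\OO[X]$ be a lift of $\det(X-\ov\rho(\Frob_v))/(X-\alpha_v)^{d_v}$. Put
\[\p_{v,1}=\p_1(n,d_v),\qquad J_v=\Iw_v\cap\,\p_{v,1},\qquad\Delta_Q=\prod_{v\in Q}\Delta_v,\qquad B_Q=C\Big(\prod_{v\in Q}J_v\Big).\]
Since $\Iw_v/J_v=\Delta_v$, the complex $B_Q$ is perfect over $\Lambda[\Delta_Q]$. Fix a Frobenius lift $\varphi_v$, and an element $\tau_v\in I_{F_v}$ which generates the maximal pro-$p$ quotient of $I_{F_v}$. The image $\delta_v$ of $\Art_{F_v}^{-1}(\tau_v)$ generates $\Delta_v$. Put $x_v=\delta_v-1\in\OO[\Delta_v]$.

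By \cite[Proposition 2.2.7]{ACC} there are commuting characters $t_{v,1},\dots,t_{v,n}$ of $F_v^\times$ with values in $\HH_\OO(\GL_n(F_v),J_v)^\times$. If $a=\diag(a_1,\dots,a_n)$ has non-increasing valuations, then $\prod_it_{v,i}(a_i)$ is $[J_vaJ_v]$ times a power of $q_v$. View them as characters of $W_{F_v}$. Then
\begin{equation}\label{eq:t}
t_{v,i}(\tau_v)=1\quad(i\le n-d_v),\qquad t_{v,i}(\tau_v)=1+x_v\quad(i>n-d_v),
\end{equation}
and $t_{v,i}(\varphi_v)$ induces the operator $X_i$ at level $\Iw_v$ modulo $\varpi$.

\subsection{Compatibility at Iwahori level}
Take the universal deformation ring of $\ov\rho|_{G_{F,S\cup Q}}$ with the given conditions at $S$ and \emph{no} condition at $Q$, and let $\RR_Q$ be its tensor product with $\OO[\Delta_Q]$ over $\OO$. Let $\ru:G_{F,S\cup Q}\to\GL_n(\RR_Q)$ represent the universal deformation.

Let $\TT_Q$ be the inverse limit of the finite local quotients, lying over $\m$, of the abstract Hecke algebra over $\Lambda[\Delta_Q]$ away from $S\cup S^c\cup Q\cup Q^c$. This is a compact ring, and it acts continuously on $B_Q$. Sending the Hecke polynomial at $w$ to $\det(X-\ru(\Frob_w))$ defines a continuous homomorphism $\TT_Q\to\RR_Q$ of $\Lambda[\Delta_Q]$-algebras. It is surjective, because the deformation ring of an absolutely irreducible representation is topologically generated by traces of Frobenius elements.

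\begin{thm}[\cite{ACC}]\label{thm:iwahori}
Let $T^+\subset\End_{\DD(\Lambda[\Delta_Q])}(B_Q)$ be the commutative algebra generated by $\TT_Q$ and the values of the $t_{v,i}$. There is an ideal $I\subset T^+$ of bounded nilpotence degree such that $\TT_Q\to T^+/I$ factors through $\RR_Q$, and such that over $T^+/I$ we have
\[\det(X-\ru(s))=\prod_{i=1}^n(X-t_{v,i}(s))\qquad(v\in Q,\ s\in W_{F_v}).\]
\end{thm}

This is \cite[Theorem 3.1.1]{ACC} at the places prime to $p$, including the unramifiedness at $Q^c$, and \cite[Theorem 4.5.1 or 5.5.1]{ACC} at $p$. They are combined, and in the ordinary case passed to the limit, in \cite[\S\S6.5, 6.6]{ACC}. These three theorems allow any level at $v\in Q$ between $\Iw_v$ and its pro-unipotent radical. They assume neither that the image is enormous nor that $\ov\rho(\Frob_v)$ has distinct eigenvalues.

\section{Boundary cohomology}\label{sec:boundary}

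Let $\til G$ be the quasi-split unitary group in $2n$ variables over $F^+$, with Siegel Levi subgroup $G=\Res_{F/F^+}\GL_n$ and locally symmetric spaces $\til X_{\til K}$, as in \cite[\S2.2]{ACC}. If a place $w$ of $F$ is split over the place $\ov w$ of $F^+$, we identify $\til G(F^+_{\ov w})$ with $\GL_{2n}(F_w)$. The factor $\GL_n(F_w)$ of $G(F^+_{\ov w})$ is then the lower right block, and $\GL_n(F_{w^c})$ is the upper left one. Let $\til T_w$ be the unramified Hecke operator of $\diag(\varpi_w,1,\dots,1)$. Let $h\mapsto h^\vee$ be the involution of the unramified Hecke algebra induced by $g\mapsto g^{-1}$, and let $\Sat$ be the unnormalized Satake map from $\til G$ to $G$. By the formula for $\Sat$ in \cite[Proposition-Definition 5.3]{NT}, the image of $\Sat(\til T_w)$ in $\RR_Q$ is $\tr\til\rho(\Frob_w)$, where
\[\til\rho=\ru\oplus(\ru)^{c,\vee}(1-2n).\]

We use three known facts. In them $\til K$ is a sufficiently small level, and Hecke operators are unramified ones with integer coefficients.
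\begin{enumerate}
\item[(U1)] \cite[Theorem 2.3.3]{ACC}. To a cohomological cuspidal representation $\til\pi$ of $\til G(\A_{F^+})$ is attached, via $\iota$, a representation $r:G_F\to\GL_{2n}(\ov{\Q}_p)$ unramified almost everywhere. For almost all split $w$, the eigenvalue of $\til T_w$ on $\til\pi$ is $\tr r(\Frob_w)$. If the residue characteristic of $v$ splits in an imaginary quadratic subfield of $F$, then $\WD(r|_{G_{F_v}})^{F\text{-ss}}\cong\rec^T(\til\pi_{\ov v})$.
\item[(U2)] \cite[Theorem IV.3.1 and \S V.1]{Sch}. Let $(h_j)$ be a sequence of Hecke operators whose eigenvalues tend to $0$ $p$-adically on each $\til\pi$ as in (U1) with $\til K^p$-fixed vectors. For each $m$, the operator $h_j$ kills $\varinjlim_{\til K_p}H^*_c(\til X_{\til K^p\til K_p},\OO/\varpi^m)$ for all large $j$.
\item[(U3)] \cite[\S V.2]{Sch}, \cite[Theorems 2.4.2, 2.4.4]{ACC}. Suppose that $\til K$ is decomposed with respect to the Siegel parabolic, and put $K''=\til K\cap G(\A_{F^+}^\infty)$. If $h$ kills the cohomology $H^*(\partial\til X_{\til K},\OO/\varpi^m)$ of the Borel--Serre boundary, then $\Sat(h)$ kills $H^*(X_{K''},\OO/\varpi^m)_\m$.
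\end{enumerate}

\begin{prop}\label{prop:quad}
Let $v\in Q$, $A=\ru(\tau_v)-1$ and $U=\p_{v,1}\times\prod_{w\in Q-\{v\}}J_w$. For each $\gamma\in G_F$, the element
\[\tr\big(\ru(\gamma)(d_vA^2-\tr(A)A)\big)\in\RR_Q\]
has a lift to $\TT_Q$, a bounded power of which kills $H^*(C(U))$.
\end{prop}

\begin{proof}
For a $2n$-dimensional representation $r$ of $G_F$ put
\[\Theta(r)=\tr\big(r(\gamma)(d_vB^2-\tr(B)B)\big),\qquad B=r(\tau_v)-1.\]
This is a fixed integer polynomial in the traces of $r$ at the four elements $\gamma$, $\gamma\tau_v$, $\gamma\tau_v^2$, $\tau_v$. For each of them choose a sequence of distinct degree one places $w_j$, of large residue characteristic, with Frobenius elements converging to it in $G_F$. Substitute the four operators $\til T_{w_j}$ for the four traces, and call the result $h_j$.

Let $h$ be a cluster point of the sequence $\Sat(h_j)$ in the compact ring $\TT_Q$. Its image in $\RR_Q$ is $\Theta(\til\rho)$. Since $\ru$ is unramified at $v^c$, we have $\til\rho(\tau_v)-1=A\oplus0$, so $h$ lifts the element in the statement. Now $H^*(C(U))$ is the inverse limit of the finite groups in (C2). It is therefore enough to find a bounded $a$ such that, for each pair $(K',\V)$ as in (C2), $\Sat(h_j)^a$ kills $H^*(X_{K'},\V)_\m$ for all large $j$.

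Let $\til K$ be $\p_1(2n,d_v)$ at $\ov v$, and a principal congruence subgroup of sufficiently divisible level away from $\ov v$. It is decomposed, and $K''$ has components $\p_{v,1}$ at $v$ and $\GL_n(\OO_{F_{v^c}})$ at $v^c$. So $K''$ is a normal subgroup of $K'$ which acts trivially on $\V$.

Let $\til\pi$ be a cohomological cuspidal representation with $\til K^p$-fixed vectors, and let $r$ be its Galois representation. The eigenvalue of $h_j$ on $\til\pi$ tends to $\Theta(r)$, which is $0$ by (U1) and Lemma \ref{lem:quad}. Applying this to $\til\pi^\vee$, we see that the eigenvalue of $h_j^\vee$ on $\til\pi$ tends to $0$ too.

Fix $m$ and let $j$ be large. By (U2) and the Hochschild--Serre spectral sequence, $h_j^b$ and $(h_j^\vee)^b$ kill $H_c^*(\til X_{\til K},\OO/\varpi^m)$, where $b=1+\dim\til X_{\til K}$. By Poincar\'e duality, under which $h_j$ is adjoint to $h_j^\vee$ \cite[Proposition 3.7]{NT}, $h_j^b$ also kills $H^*(\til X_{\til K},\OO/\varpi^m)$. The long exact sequence of the boundary shows that $h_j^{2b}$ kills $H^*(\partial\til X_{\til K},\OO/\varpi^m)$. By (U3), $\Sat(h_j)^{2b}$ kills $H^*(X_{K''},\OO/\varpi^m)_\m$.

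As a $K''$-module, $\V$ is a finite sum of modules $\OO/\varpi^m$. The Hochschild--Serre spectral sequence for $K'/K''$ now shows that we may take $a=2b(1+\dim X_K)$.
\end{proof}

\section{Galois deformation theory}\label{sec:galois}

For $v\in Q$ define matrices over $\RR_Q$ by
\[A_v=\ru(\tau_v)-1,\qquad e_v=f_v(\ru(\varphi_v))^\infty,\qquad Y_v=A_v-x_ve_v.\]
The idempotent $e_v$ has rank $d_v$ and lifts $\ov e_v=e_{\ov\rho(\Frob_v),\alpha_v}$. Let $R_Q$ be the quotient of $\RR_Q$ by the entries of all the $Y_v$. In any lift of $\ov\rho$, inertia at $v$ acts through its pro-$p$ quotient, so $R_Q\otimes_{\OO[\Delta_Q]}\OO=R_\emptyset$.

\begin{lem}\label{lem:algebra}
Fix $v\in Q$ and drop it from the notation. Choose $\gamma_1,\dots,\gamma_{n^2}\in G_F$ whose images under $\ov\rho$ form a basis of $M_n(k)$. The entries of $x^{n-1}Y$ lie in the ideal of $\RR_Q$ generated by the elements
\[\tr Y^j\quad(1\le j\le n),\qquad\tr\big(\ru(\gamma_i)(dA^2-\tr(A)A)\big)\quad(1\le i\le n^2).\]
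\end{lem}

\begin{proof}
We first check that $e$ commutes with $A$. Put $Z=[e,A]$ and $\Phi=\ru(\varphi)$, and let $\mathfrak c$ be the ideal generated by the entries of $Z$. Take the commutator of $e$ with the tame relation $(1+A)\Phi=\Phi(1+A)^{q_v}$. As $A\equiv0$ and $q_v\equiv1$ modulo $\m_{\RR_Q}$, we get $Z\Phi\equiv\Phi Z$ modulo $\m_{\RR_Q}\mathfrak c$. Hence $[e,Z]\equiv0$ modulo this ideal. But $Z=[e,[e,Z]]$ because $e$ is idempotent. So $\mathfrak c=\m_{\RR_Q}\mathfrak c$, and $\mathfrak c=0$.

Now work modulo the ideal in the statement. Since $p>n$, Newton's identities and the Cayley--Hamilton theorem give $Y^n=0$. Since the $\ru(\gamma_i)$ form a basis of the matrix algebra, $dA^2=\tr(A)A$. Also $\tr A=\tr Y+dx=dx$, so $A^2=xA$. Substituting $A=Y+xe$ gives $Y^2=x(1-2e)Y$, and therefore
\[0=Y^n=x^{n-1}(1-2e)^{n-1}Y.\]
This proves the lemma, as $(1-2e)^2=1$.
\end{proof}

The ring $R_Q$ is the global deformation ring defined by the local condition of \cite[\S4]{Tho} at $Q$: the lift $r$ must satisfy $r(\tau_v)=1+y\,f_v(r(\varphi_v))^\infty$ for some scalar $y$. Indeed, necessarily $y=\tr(r(\tau_v)-1)/d_v$, so this condition is closed and stable under conjugation. It makes $r(\tau_v)$ commute with $r(\varphi_v)$, so $(1+y)^{q_v-1}=1$. As $1+y$ is residually trivial, $\delta_v\mapsto1+y$ defines a character of $\Delta_v$, which is the unique one for which $Y_v=0$.

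Let $R_Q^\square$ be the version of $R_Q$ framed at $S$, and let $R^{\mathrm{loc}}$ be the completed tensor product of the local lifting rings at $S$.

\begin{prop}\label{prop:primes}
Let $q\ge\max(\dim_kH^1(G_{F,S},\ad\ov\rho(1)),\,n^2[F^+:\Q])$. For each $N\ge1$ there is a Taylor--Wiles datum with $|Q|=q$ and $q_v\equiv1\pmod{p^N}$ for all $v\in Q$, such that $R_Q^\square$ is topologically generated over $R^{\mathrm{loc}}$ by $q-n^2[F^+:\Q]$ elements.
\end{prop}

\begin{proof}
Let $L$ be the extension of $F(\zeta_{p^N})$ cut out by $\ov\rho$. The element $\sigma$ in condition (1) of Theorem \ref{thm:main1} is central in $\Gal(L/F)$ and acts on $\ad\ov\rho(1)$ by a scalar different from $1$. So $H^i(\Gal(L/F),\ad\ov\rho(1))=0$ for all $i$.

For $v\in Q$, the tangent space $\mathcal L_v\subset H^1(F_v,\ad\ov\rho)$ of our local condition consists of the classes whose value at $\tau_v$ lies in $k\ov e_v$. It contains the unramified classes with codimension one, so $\dim\mathcal L_v=h^0(F_v,\ad\ov\rho)+1$. Its annihilator under Tate duality consists of the unramified classes $\kappa$ with
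\begin{equation}\label{eq:dual}
\tr(\ov e_v\,\kappa(\Frob_v))=0.
\end{equation}
The dual Selmer group $H_Q^\perp$ is thus the space of $\kappa\in H^1(G_{F,S},\ad\ov\rho(1))$ satisfying \eqref{eq:dual} for all $v\in Q$. By the Greenberg--Wiles formula, in the form of \cite[\S6.2]{ACC}, the number of generators needed is
\[\dim H_Q^\perp-h^0(F,\ad\ov\rho(1))-n^2[F^+:\Q]+\sum_{v\in Q}\big(\dim\mathcal L_v-h^0(F_v,\ad\ov\rho)\big).\]
This equals $\dim H_Q^\perp+|Q|-n^2[F^+:\Q]$, so we have to arrange that $H_Q^\perp=0$.

Let $\kappa$ be a cocycle with nonzero class. By inflation-restriction, $\kappa(\gamma')\ne0$ for some $\gamma'\in G_L$. By adequacy there are $\gamma\in G_{F(\zeta_p)}$ and a projector $e=e_{\ov\rho(\gamma),\alpha}$ with $\tr(e\kappa(\gamma'))\ne0$. Raising $\gamma$ and $\alpha$ to the power $p^N$ does not change $e$, so we may assume that $\gamma\in G_{F(\zeta_{p^N})}$. Since $\kappa(\gamma'\gamma)=\kappa(\gamma')+\kappa(\gamma)$, the function $\tr(e\kappa(\cdot))$ is nonzero at $\gamma$ or at $\gamma'\gamma$. The Chebotarev density theorem gives infinitely many degree one places $v$ with $q_v\equiv1\pmod{p^N}$ at which \eqref{eq:dual} fails for $\alpha_v=\alpha$.

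Adding such places one at a time, we reach $H_Q^\perp=0$ in at most $q$ steps. We then add places which split in $L$, with $\alpha_v=1$, until $|Q|=q$.
\end{proof}

\section{Representations into Hecke algebras}

\subsection{The complex at Taylor--Wiles level}
For $v\in Q$, the index $[\p_{v,1}:J_v]=[\p(n,d_v):\Iw_v]$ is congruent to $d_v!(n-d_v)!$ modulo $p$, hence a unit. In the profinite ring $\End_{\DD(\Lambda[\Delta_Q])}(B_Q)$ define idempotents
\[\varepsilon_v=\prod_{i>n-d_v}f_v(t_{v,i}(\varphi_v))^\infty,\qquad\theta_v=\frac{[\p_{v,1}]}{[\p_{v,1}:J_v]},\qquad\eta_v=(\varepsilon_v\theta_v)^\infty.\]
Here $\theta_v$ commutes with $\Delta_v$ because $\Iw_v$ normalizes $\p_{v,1}$. Its image is the complex $C(U)$ of Proposition \ref{prop:quad}. These operators commute with $\TT_Q$ and with the operators at the other places of $Q$, and
\begin{equation}\label{eq:eta}
\eta_v=\varepsilon_v\eta_v=\eta_v\theta_v.
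\end{equation}
Let $C_Q$ be the direct summand of $B_Q$ cut out by $\prod_{v\in Q}\eta_v$. It is a perfect complex of $\Lambda[\Delta_Q]$-modules with an action of $\TT_Q$, and $C_\emptyset=C$.

\begin{prop}\label{prop:control}
Let $v\in Q$ and $Q'=Q-\{v\}$. There is a natural $\TT_Q$-equivariant isomorphism $C_Q\Lo_{\OO[\Delta_v]}\OO\cong C_{Q'}$. Consequently $C_Q\Lo_{\Lambda[\Delta_Q]}\Lambda\cong C$.
\end{prop}

\begin{proof}
By (C1), $B_Q\Lo_{\OO[\Delta_v]}\OO$ is the complex of level $\Iw_v$ at $v$. The transpose of pullback maps it to $B_{Q'}$, and induces a map $C_Q\Lo_{\OO[\Delta_v]}\OO\to C_{Q'}$. Both sides are perfect over the local ring $\Lambda[\Delta_{Q'}]$. To see that this map is an isomorphism, we may therefore apply $-\Lo_{\Lambda[\Delta_{Q'}]}k$, take cohomology and dualize.

Let $M$ be the part of the dual of $H^*(B_Q\Lo_{\Lambda[\Delta_Q]}k)$ cut out by the $\eta_w$ for $w\in Q'$. By (C1) and (C2) it is a summand of a mod $\varpi$ cohomology group of level $\Iw_v$ at $v$, and a module for $k[\Z^n\rtimes S_n]$. Theorem \ref{thm:iwahori}, read modulo the maximal ideals of $T^+$, shows that $M$ satisfies the hypothesis of Lemma \ref{lem:modp}. The operators $\varepsilon_v$ and $\theta_v$ induce the operators $\varepsilon$ and $\theta$ of that lemma, so $\eta_v$ induces $\varepsilon\theta$.

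Since $[K_v:\Iw_v]\equiv n!$ is a unit, pullback identifies the corresponding group of level $K_v$ with the image of $[K_v]=\sum_{w\in S_n}w$, which is $M^{S_n}$. Our map has thus become $\varepsilon\theta:M^{S_n}\to\varepsilon\theta M$, and Lemma \ref{lem:modp} applies.
\end{proof}

\subsection{Local-global compatibility}

\begin{thm}\label{thm:lgc}
A bounded power of the ideal $\ker(\TT_Q\to R_Q)$ acts as zero on $C_Q$ in $\DD(\Lambda[\Delta_Q])$.
\end{thm}

\begin{proof}
Put $H=H^*(C_Q)$. By the remark after (C2), it suffices to show that a bounded power of this ideal kills $H$. Call an element of $\RR_Q$ \emph{negligible} if it has a lift to $\TT_Q$, a bounded power of which kills $H$. By Theorem \ref{thm:iwahori}, a bounded power of $\ker(\TT_Q\to\RR_Q)$ kills $H$, so the choice of lift does not matter. An $\RR_Q$-linear combination of a bounded number of negligible elements is negligible. It is enough to show that the $n^2|Q|$ entries of the matrices $Y_v$ are negligible. Fix $v\in Q$ and drop it from the notation.

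\emph{Step 1: $\tr Y^j$ is negligible for $j\ge1$.} Extend the characters $t_i$ linearly to the group algebra $\OO[\Delta_v][W_{F_v}]$. By Theorem \ref{thm:iwahori}, $\tr\ru(z)=\sum_it_i(z)$ in $T^+/I$ for every $z$ in this algebra. Take $z=(\tau-1-xf(\varphi)^{m!})^j$ and let $m\to\infty$. We obtain
\[\tr Y^j=\sum_{i=1}^n\big(t_i(\tau)-1-xf(t_i(\varphi))^\infty\big)^j\quad\text{in }T^+/I.\]
Modulo any maximal ideal of $T^+$, the $t_i(\varphi)$ are the eigenvalues of $\ov\rho(\Frob_v)$, so exactly $d$ of the idempotents $f(t_i(\varphi))^\infty$ are nonzero. In the factor $\varepsilon T^+$ those with $i>n-d$ equal $1$, and hence the others equal $0$. By \eqref{eq:t}, every term of the sum vanishes in $\varepsilon T^+$. So a lift of $\tr Y^j$ acts on $\varepsilon B_Q$ through $I$, and \eqref{eq:eta} shows that $\tr Y^j$ is negligible.

\emph{Step 2: the entries of $x^{n-1}Y$ are negligible.} The elements $\tr(\ru(\gamma)(dA^2-\tr(A)A))$ are negligible by Proposition \ref{prop:quad} and \eqref{eq:eta}. Now apply Step 1 and Lemma \ref{lem:algebra}.

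\emph{Step 3: the entries of $Y$ are negligible.} Let $y\in\TT_Q$ lift an entry of $Y$, and put $Q'=Q-\{v\}$. Both $A$ and $x$ map to zero in $\RR_{Q'}$, and so does $y$. By Theorem \ref{thm:iwahori} for $Q'$, there is a bounded $b$ such that $y^b$ kills $H^*(C_{Q'})$.

Multiplication by $x$ on $\OO[\Delta_v]$ has kernel and cokernel isomorphic to $\OO$. Tensoring this two-term complex with $C_Q$ and using Proposition \ref{prop:control}, we get a $\TT_Q$-equivariant exact triangle
\[C_{Q'}[1]\longrightarrow\operatorname{Cone}(x:C_Q\to C_Q)\longrightarrow C_{Q'}\longrightarrow.\]
Thus $y^{2b}$ kills the cohomology of the cone, which contains $H/xH$. In other words, $y^{2b}H\subset xH$. By Step 2, $(x^{n-1}y)^aH=0$ for a bounded $a$. Therefore
\[y^{2b(n-1)a+a}H\subset x^{(n-1)a}y^aH=0.\qedhere\]
\end{proof}

\section{Proof of Theorems \ref{thm:main1} and \ref{thm:main2}}\label{sec:proof}

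Choose $q$ as in Proposition \ref{prop:primes}, divisible by $n$ and such that $g=q-n^2[F^+:\Q]$ is positive. The divisibility only serves to match \cite{ACC}, where the rank of the group of diamond operators is a multiple of $n$. For $N\ge1$ let $Q_N$ be given by that proposition, and let $Q_0=\emptyset$. For each of the two values of $\chi$, let $T_N$ be the image of $\TT_{Q_N}$ in $\End_{\DD(\Lambda[\Delta_{Q_N}])}(C_{Q_N})$, and let $I_N\subset T_N$ be the image of $\ker(\TT_{Q_N}\to R_{Q_N})$. We have established the following.
\begin{enumerate}
\item $\Delta_{Q_N}$ is a quotient of $\Z_p^q$ by a subgroup of $p^N\Z_p^q$, and $C_{Q_N}$ is perfect over $\Lambda[\Delta_{Q_N}]$.
\item Base change along $\Lambda[\Delta_{Q_N}]\to\Lambda$ takes $R_{Q_N}$ to $R_\emptyset$ and $C_{Q_N}$ to $C$, compatibly with Hecke operators (Proposition \ref{prop:control}).
\item There is a surjection $R_{Q_N}\to T_N/I_N$ of $\Lambda[\Delta_{Q_N}]$-algebras, and the nilpotence degree of $I_N$ is bounded independently of $N$ (Theorem \ref{thm:lgc}).
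\item $R_{Q_N}^\square$ is a quotient of $R_\infty=R^{\mathrm{loc}}[[z_1,\dots,z_g]]$ (Proposition \ref{prop:primes}).
\end{enumerate}
Modulo $\varpi$, the data for the two values of $\chi$ agree. Indeed, the identification of the complexes $B_{Q_N}$ modulo $\varpi$ respects all Hecke operators away from $S$, hence the $\eta_v$. The two rings $R_{Q_N}/\varpi$ are the same quotient of $\TT_{Q_N}$, and the maps in (3) are induced by the identity of $\TT_{Q_N}$. In (4) we choose the generators modulo $\varpi$ and then lift them.

This is the input required for patching in \cite[\S6.4.1]{ACC}. Let $S_\infty$ be a power series ring over $\Lambda$ in $n^2|S|-1+q$ variables. For each $\chi$, the construction of \cite[\S6.4.2]{ACC} makes $R_\infty$ an $S_\infty$-algebra with a surjection to $R_\emptyset$. It also gives a perfect complex $C_\infty$ of $S_\infty$-modules with $C_\infty\Lo_{S_\infty}\Lambda\cong C$, on which $R_\infty$ acts modulo a nilpotent ideal. These objects again agree modulo $\varpi$.

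The Taylor--Wiles primes play no further role, and we finish as in the proofs of \cite[Theorems 6.5.4 and 6.6.2]{ACC}. Put $l_0=n[F^+:\Q]-1$. The Ihara avoidance theorem there has three hypotheses \cite[Assumption 6.3.6]{ACC}:
\begin{enumerate}
\item[(a)] For both $\chi$, we have $\dim R_\infty=1+\dim R_\infty/\varpi=\dim S_\infty-l_0$.
\item[(b)] For $\chi=\chi'$, $\Spec R_\infty$ has just one component of maximal dimension. For $\chi=1$, each component of maximal dimension of $\Spec R_\infty/\varpi$ lies in just one component of maximal dimension of $\Spec R_\infty$. All components of these schemes which are not of maximal dimension have dimension less than $\dim R_\infty-1$.
\item[(c)] For $\chi=1$ and some one-dimensional prime $\mathfrak q\subset\Lambda$ of characteristic zero, $H^*(C\Lo_\Lambda\Lambda/\mathfrak q)[1/p]$ is nonzero and lies in $l_0+1$ consecutive degrees.
\end{enumerate}
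Condition (b) and the first equality in (a) concern only $R^{\mathrm{loc}}$. Condition (c) concerns only $C$, and holds at the weight of $\pi$. They are verified in the two proofs just cited, without reference to enormousness. In both cases $\dim R^{\mathrm{loc}}=\dim\Lambda+n^2|S|+n(n-1)[F^+:\Q]$ by \cite[\S6.2]{ACC}, so
\[\dim R_\infty=\dim\Lambda+n^2|S|+q-n[F^+:\Q]=\dim S_\infty-l_0.\]

Now take $\chi=1$. The conclusion of \cite[Proposition 6.3.8 and Corollary 6.3.9]{ACC} is as follows. Suppose that a $\ov{\Q}_p$-point of $R_\emptyset$ lies on a component of $\Spec R_\infty$ of maximal dimension, and let $\mathfrak q'$ be the prime of $\Lambda$ below it. Then its system of Hecke eigenvalues occurs in $H^*(C\Lo_\Lambda\Lambda/\mathfrak q')[1/p]$.

The point defined by $\rho$ lies on such a component. In the crystalline case this is because $R_\infty$ is equidimensional. In the ordinary case it is a property of the local rings at $p$, checked in the proof of \cite[Theorem 6.6.2]{ACC}. Hence the eigenvalues attached to $\rho$ occur in the rational cohomology of weight $\lambda$: at level $K$ in the crystalline case, and in the ordinary part in the ordinary case \cite[Corollary 6.6.6]{ACC}. Since $\m$ is non-Eisenstein, they come from a cuspidal representation $\Pi$ of that weight and level \cite[Theorem 2.4.10]{ACC}, which is $\iota$-ordinary in the ordinary case. Then $\rho\cong r_\iota(\Pi)$.

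These are the conclusions of \cite[Corollary 6.5.5 and Theorem 6.6.2]{ACC}. By the reduction in \S\ref{sec:setup}, Theorems \ref{thm:main1} and \ref{thm:main2} follow, including their assertions about the ramification of $\Pi$. \qed

\begin{thebibliography}{ACC+23}

\bibitem[ACC+23]{ACC}
P.~B. Allen, F.~Calegari, A.~Caraiani, T.~Gee, D.~Helm, B.~V. Le~Hung, J.~Newton, P.~Scholze, R.~Taylor and J.~A. Thorne, \emph{Potential automorphy over CM fields}, Ann. of Math. (2) \textbf{197} (2023), 897--1113.

\bibitem[GHT15]{GHT}
R.~Guralnick, F.~Herzig and P.~H. Tiep, \emph{Adequate groups of low degree}, Algebra Number Theory \textbf{9} (2015), 77--147.

\bibitem[Hev26]{Hev}
B.~Hevesi, \emph{Local-global compatibility at $p\neq\ell$ for torsion automorphic forms}, arXiv:2606.31698.

\bibitem[KT17]{KT}
C.~Khare and J.~A. Thorne, \emph{Potential automorphy and the Leopoldt conjecture}, Amer. J. Math. \textbf{139} (2017), 1205--1273.

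\bibitem[MT22]{MT}
K.~Miagkov and J.~A. Thorne, \emph{Automorphy lifting with adequate image}, arXiv:2203.04520.

\bibitem[NT16]{NT}
J.~Newton and J.~A. Thorne, \emph{Torsion Galois representations over CM fields and Hecke algebras in the derived category}, Forum Math. Sigma \textbf{4} (2016), e21.

\bibitem[Sch15]{Sch}
P.~Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. (2) \textbf{182} (2015), 945--1066.

\bibitem[Tho12]{Tho}
J.~A. Thorne, \emph{On the automorphy of $l$-adic Galois representations with small residual image}, J. Inst. Math. Jussieu \textbf{11} (2012), 855--920.

\bibitem[Vig96]{Vig}
M.-F. Vign\'eras, \emph{Repr\'esentations $l$-modulaires d'un groupe r\'eductif $p$-adique avec $l\neq p$}, Progress in Mathematics 137, Birkh\"auser, 1996.

\bibitem[Whi22]{Whi}
D.~Whitmore, \emph{The Taylor--Wiles method for reductive groups}, arXiv:2205.05062.

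\end{thebibliography}

\end{document}
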